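\documentclass[a4paper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{Optimal growth conditions for asymptotic quantization on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal moment condition under which Zador's formula for the quantization error holds on complete manifolds with Ricci curvature bounded from below. It is the same as on the model space, and no non-collapsing assumption is needed. The proof rests on a sharp form of Gromov's packing estimate. We also characterize all the valid moment conditions on an arbitrary complete manifold, and we compute the asymptotics that replace Zador's formula on the hyperbolic space at and beyond the critical exponential decay.

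\medskip
\noindent{\bf R\'esum\'e:} Nous d\'eterminons la condition de moment optimale pour la formule de Zador lorsque la courbure de Ricci est minor\'ee. Nous caract\'erisons aussi toutes les conditions de moment valables sur une vari\'et\'e compl\`ete quelconque, et nous d\'ecrivons les r\'egimes critique et surcritique sur l'espace hyperbolique.
\end{abstract}

\tableofcontents

\section{Introduction}

To quantize a probability measure is to replace it by a measure with at most $N$ atoms, at the smallest possible Wasserstein cost. One may think of placing $N$ facilities so as to serve a given population; see \cite{GL} for the theory and its applications. For large $N$ the cost is given by Zador's formula, provided that the population is not too spread out. On a curved space the meaning of this proviso depends on the geometry at infinity, and our purpose is to determine it exactly.

Let $(\M,g)$ be a complete connected Riemannian manifold without boundary, of dimension $d\ge2$. We fix $r\ge1$ and $x_0\in\M$, and set $\rho(x):=\dist(x,x_0)$. The closed ball of center $x$ and radius $R$ is denoted by $B_R(x)$.

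\begin{defi}
The \emph{$N$-th quantization error of order $r$} of a finite Borel measure $\mu$ on $\M$ is
$$
V_{N,r}(\mu):=\inf_{\alpha\subset\M,\ \#\alpha\le N}\int_\M\dist(x,\alpha)^r\,d\mu(x).
$$
Writing $\mu=h\vol+\mu^s$ with $\mu^s$ singular, we say that $\mu$ satisfies \emph{Zador's formula} if
\begin{equation}\label{Z}
\lim_{N\to\infty}N^{r/d}V_{N,r}(\mu)=Q_r\Bigl(\int_\M h^{d/(d+r)}\,d\vol\Bigr)^{(d+r)/d}<\infty .
\end{equation}
Here $Q_r\in(0,\infty)$ is the limit on the left for the uniform measure on $[0,1]^d\subset\R^d$.
\end{defi}

On $\R^d$, formula \eqref{Z} holds as soon as $\mu$ has a finite moment of order $r+\delta$ for some $\delta>0$ \cite{Za,BW,GL}. Compactly supported measures on manifolds were studied by Gruber \cite{Gr} and Kloeckner \cite{K}. The non-compact case is due to Iacobelli. Let $A_{x_0}(t)$ be the supremum of the norm of the differential of $\theta\mapsto\exp_{x_0}(t\theta)$ on the unit sphere $\Sp^{d-1}\subset T_{x_0}\M$.

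\begin{thm}[{\cite[Theorem 1.4]{I}}]\label{thm:I}
Formula \eqref{Z} holds if, for some $\delta>0$,
\begin{equation}\label{old}
\int_\M\bigl(\rho^{r+\delta}+A_{x_0}(\rho)^r\bigr)\,d\mu<\infty .
\end{equation}
In particular it holds for every compactly supported finite measure.
\end{thm}

When the sectional curvature is at least $-k^2$, with $k>0$, this asks for the integrability of $e^{kr\rho}$. An example in \cite{I} shows that polynomial moments do not suffice on $\Hy^2$.

Two later works weaken \eqref{old}. Ayd{\i}n and Iacobelli \cite{AI} replace $A_{x_0}$ by any \emph{covering growth function}, that is, a nondecreasing $f$ such that for all $t>0$ and all integers $m\ge1$ the sphere $\{\rho=t\}$ can be covered by $m^{d-1}$ balls of radius $f(t)/m$. They deduce that an $(r+\delta)$-moment is enough when $\Ric\ge0$. On $\Hy^d$ their condition is still the integrability of $e^{r\rho}$. The volume growth condition of Ayd{\i}n \cite{A} reads, on a manifold,
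$$
\int_\M\bigl(1+\rho^r+\rho^{r+(1+\delta)r/d}\,\mathcal V(\rho)^{r/d}\bigr)\,\vartheta^{-r/d}\,d\mu<\infty ,
$$
where $\mathcal V$ bounds the volume of annuli of a fixed width and $\vartheta(x)$ is the infimum of $t^{-d}\vol B_t(x)$ over $t<\delta$. On $\Hy^d$ this lowers the exponential rate to $(d-1)r/d$. If one only knows that $\Ric\ge-(d-1)$, then $\vartheta$ may decay exponentially, and inserting the Bishop--Gromov bounds gives twice that rate.

All these hypotheses have the following form.

\begin{defi}
A Borel function $w:\M\to[1,\infty)$ is an \emph{admissible weight} if \eqref{Z} holds for every probability measure $\mu$ with $\int w^r\,d\mu<\infty$.
\end{defi}

For $k\ge0$, let $\M_k$ be the simply connected $d$-dimensional space of constant curvature $-k^2$, and let $v_k(t)$ be the volume of its balls of radius $t$. Our main result says that $\M_k$ is the worst case under a Ricci bound, and it identifies the exact threshold.

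\begin{thm}\label{thm:main}
Let $k\ge0$, let $\vp:[0,\infty)\to[1,\infty)$ be nondecreasing, and set
$$
I_k(\vp):=\int_0^\infty\vp(t)^{-d}\,v_k'(t)\,dt .
$$
\begin{enumerate}
\item[(i)] If $I_k(\vp)<\infty$, then $\vp(\rho)$ is admissible on every complete manifold with $\Ric\ge-(d-1)k^2$. Moreover, with $C_d$ depending only on $d$,
\begin{equation}\label{pierce}
N^{r/d}V_{N,r}(\mu)\le\bigl(C_d\,I_k(\vp)\bigr)^{r/d}\int_\M\vp(\rho)^r\,d\mu
\end{equation}
for all finite measures $\mu$ and all $N\ge1$.
\item[(ii)] If $I_k(\vp)=\infty$, there is a probability measure $\mu$ on $\M_k$ with $\int\vp(\rho)^r\,d\mu<\infty$ and $h=0$, such that $\limsup_NN^{r/d}V_{N,r}(\mu)=\infty$.
\end{enumerate}
\end{thm}

The choices $\vp(t)=(1+t)^{1/d+\delta/r}e^{(d-1)kt/d}$ and $\vp(t)=(1+t)(\log(e+t))^{1/d+\delta/r}$ give the following.

\begin{cor}
Assume that $\Ric\ge-(d-1)k^2$. Then \eqref{Z} holds if, for some $\delta>0$,
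\begin{align*}
&\int_\M(1+\rho)^{\frac rd+\delta}\,e^{\frac{d-1}{d}kr\rho}\,d\mu<\infty&&\text{when }k>0,\\
&\int_\M\rho^r\bigl(\log(e+\rho)\bigr)^{\frac rd+\delta}\,d\mu<\infty&&\text{when }k=0.
\end{align*}
Both statements are false for $\delta=0$.
\end{cor}

The difficulty lies in the case $k>0$. Let $\Cov(E,s)$ be the least number of balls of radius $s$ that cover $E$. Gromov's classical argument bounds $\Cov(B_R(x_0),1)$ by $Ce^{2(d-1)kR}$; see \cite[Lemma 2.9]{J} for a recent use in the approximation of measures. The factor $2$ appears because a distant unit ball may have exponentially small volume. We remove it by counting with subharmonic functions instead of volumes.

\begin{thm}\label{thm:cov}
If $\Ric\ge-(d-1)k^2$, then for all $0<s\le R$
$$
\Cov\bigl(B_R(x_0),s\bigr)\le C_d\,\frac{v_k(R)}{v_k(s)} .
$$
\end{thm}

On $\M_k$ the reverse inequality holds with constant $1$, so only $C_d$ can be improved.

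We next drop all curvature assumptions. Given a weight $w$, let $\NN_w(\e)$ be the least cardinality, possibly infinite, of a set $\alpha\subset\M$ such that $\dist(x,\alpha)\le\e w(x)$ for every $x\in\M$.

\begin{thm}\label{thm:gen}
On any complete manifold, the following are equivalent for a Borel function $w:\M\to[1,\infty)$:
\begin{enumerate}
\item[(a)] $w$ is admissible;
\item[(b)] there is $C$ such that $N^{r/d}V_{N,r}(\mu)\le C\int w^r\,d\mu$ for all finite $\mu$ and all $N\ge1$;
\item[(c)] $\sup_{0<\e\le1}\e^d\NN_w(\e)<\infty$.
\end{enumerate}
If they hold, then $\int w^{-d}\,d\vol<\infty$. If they fail, there is a purely atomic probability measure with $\int w^r\,d\mu<\infty$ and $\limsup_NN^{r/d}V_{N,r}(\mu)=\infty$.
\end{thm}

Thus admissibility is a metric property, independent of $r$. One consequence is that the conditions of \cite{I} and \cite{AI} can be relaxed on every manifold.

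\begin{cor}\label{cor:A}
Let $f$ be either $A_{x_0}$ or a covering growth function. Then \eqref{Z} holds if, for some $\delta>0$,
\begin{equation}\label{new}
\int_\M\Bigl[(1+\rho)\bigl(1+\rho+f(\rho)\bigr)^{d-1}\Bigr]^{(r+\delta)/d}d\mu<\infty .
\end{equation}
\end{cor}

By Young's inequality, \eqref{old} with $f$ in place of $A_{x_0}$ implies \eqref{new} with a smaller $\delta$. The converse fails on $\Hy^d$. For two large classes of manifolds, condition (c) can be made explicit on each individual manifold.

\begin{thm}\label{thm:explicit}
Let $\vp:[0,\infty)\to[1,\infty)$ be nondecreasing.
\begin{enumerate}
\item[(i)] Suppose that $\vol B_s(x)\ge cs^d$ for some $c>0$ and all $x$ and $s$, as is the case on every Cartan--Hadamard manifold. Then $\vp(\rho)$ is admissible if and only if
\begin{equation}\label{volcond}
\int_\M\vp(\rho)^{-d}\,d\vol<\infty .
\end{equation}
\item[(ii)] Suppose that $\M$ is non-compact and $\Ric\ge0$. Then $\vp(\rho)$ is admissible if and only if \eqref{volcond} holds and
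\begin{equation}\label{ray}
\sup_{T\ge1}\,T^{-d}\,\#\bigl\{j\in\mathbb N:\vp(2^j)\le2^jT\bigr\}<\infty .
\end{equation}
\end{enumerate}
\end{thm}

For instance, the integrability of $\rho^r(\log(e+\rho))^{r/d}$ is sufficient on $\R^{d-1}\times\Sp^1$ but not on $\R^d$.

Our last result describes what takes the place of \eqref{Z} when the growth condition fails. It covers the whole range of exponential tails on $\Hy^d$.

\begin{thm}\label{thm:hyp}
Set $n:=d-1$. Let $\sigma>0$ and let $\psi:\Sp^n\to(0,\infty)$ be continuous. Let $\mu=h\vol$ be a probability measure on $\Hy^d$ with $h$ bounded and
$$
e^{(n+\sigma)t}\,h\bigl(\exp_{x_0}(t\theta)\bigr)\to\psi(\theta)\qquad\text{uniformly in $\theta$ as }t\to\infty .
$$
\begin{enumerate}
\item[(i)] If $\sigma>nr/d$, then \eqref{Z} holds.
\item[(ii)] If $\sigma=nr/d$, then
$$
\lim_{N\to\infty}\frac{N^{r/d}\,V_{N,r}(\mu)}{(\log N)^{(d+r)/d}}=Q_r\Bigl(\frac1{n2^n}\int_{\Sp^n}\psi^{d/(d+r)}\,d\theta\Bigr)^{(d+r)/d}.
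$$
\item[(iii)] If $\sigma<nr/d$, there is $Q_{r,\sigma}\in(0,\infty)$, depending only on $d,r,\sigma$, such that
$$
\lim_{N\to\infty}N^{\sigma/n}\,V_{N,r}(\mu)=Q_{r,\sigma}\Bigl(\int_{\Sp^n}\psi^{n/(n+\sigma)}\,d\theta\Bigr)^{(n+\sigma)/n}.
$$
\end{enumerate}
\end{thm}

The formula in (iii) has the shape of Zador's formula on the sphere at infinity, in dimension $d-1$ and with order $\sigma$. We do not know the value of $Q_{r,\sigma}$.

Section \ref{sec:cov} contains the proof of Theorem \ref{thm:cov}. In Section \ref{sec:weights} we prove Theorem \ref{thm:gen} and derive Theorem \ref{thm:main} and Corollary \ref{cor:A}. Sections \ref{sec:explicit} and \ref{sec:hyp} are devoted to Theorems \ref{thm:explicit} and \ref{thm:hyp}. We often use that $V_{N,r}(\mu)$ is nonincreasing in $N$, that it is nondecreasing and $1$-homogeneous in $\mu$, and that
\begin{equation}\label{sub}
V_{N_1+N_2,r}(\mu_1+\mu_2)\le V_{N_1,r}(\mu_1)+V_{N_2,r}(\mu_2).
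\end{equation}

\section{Proof of Theorem \ref{thm:main}: the covering estimate}\label{sec:cov}

In this section we prove Theorem \ref{thm:cov}. All constants depend only on $d$, and $n:=d-1$.

Let us recall Gromov's argument. Take a maximal subset of $B_R(x)$ whose points are at mutual distance greater than $s$. The balls of radius $s/2$ around these points are disjoint, and by the Bishop--Gromov inequality each has volume at least $v_k(s/2)/v_k(2R+s/2)$ times that of $B_{R+s/2}(x)$. Hence
\begin{equation}\label{gromov}
\Cov\bigl(B_R(x),s\bigr)\le\frac{v_k(2R+s/2)}{v_k(s/2)} .
\end{equation}
This proves the theorem for $k=0$. After rescaling we may therefore assume that $k=1$.

\subsection{Separated points on a sphere}

\begin{lem}\label{lem:sphere}
Assume that $\Ric\ge-n$. Let $J\ge6$ be an integer, and let $P\subset\{\rho=5J\}$ be a set whose points are at mutual distance at least $120$. Then $\#P\le Ce^{5nJ}$.
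\end{lem}

To each $x\in P$ we attach a function which is subharmonic away from a ball near $x$, is of order $e^{-5nJ}$ at $x_0$, and vanishes near the other points of $P$. As in the comparison arguments of Cheeger and Yau \cite{CY}, we transplant a radial solution from the model space. A single such function does not have the last property. We therefore glue many of them along the geodesic from $x$ to $x_0$, at growing scales, so that the losses are summable.

\begin{proof}
\emph{Step 1: radial profiles.} Let $G(t):=\int_t^\infty(\sinh\tau)^{-n}d\tau$. Then $G'<0$ and $G''+n\coth(t)\,G'=0$. By the Laplacian comparison theorem, $G(\dist(\cdot,z))$ is subharmonic on $\M\setminus\{z\}$, in the sense of distributions, for every $z\in\M$. For integers $j\ge6$ set
$$
\chi_j(t):=\min\Bigl\{1,\frac{(G(t)-G(2j))_+}{G(j)-G(2j)}\Bigr\},\qquad \chi_j(0):=1.
$$
This function is continuous and nonincreasing, equals $1$ on $[0,j]$, and vanishes exactly on $[2j,\infty)$. Moreover $\chi_j(\dist(\cdot,z))$ is subharmonic on $\M\setminus B_j(z)$, where it is the positive part of a subharmonic function.

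Define $c_6:=1$ and $c_{j+1}:=c_j\,\chi_j(j+5)$. These numbers lie in $(0,1]$, since $j+5<2j$. From $G(t)=\frac{2^n}{n}e^{-nt}(1+O(e^{-2t}))$ we get $\chi_j(j+5)=e^{-5n}(1+O(e^{-j}))$. The product of the correction factors converges to a positive limit, so
\begin{equation}\label{cJ}
c_J\ge c\,e^{-5nJ}.
\end{equation}

\emph{Step 2: gluing.} Fix $x\in P$ and a minimizing geodesic from $x$ to $x_0$. For $6\le j\le J$ let $z_j$ be its point at distance $4j$ from $x$, so that $\rho(z_j)=5J-4j$. Set
$$
u_j:=c_j\,\chi_j(\dist(\cdot,z_j)),\qquad u^x:=\max_{6\le j\le J}u_j,\qquad D^x:=B_6(z_6).
$$
The function $u^x$ is continuous, compactly supported, and takes values in $[0,1]$. It has three further properties.

First, $\dist(x_0,z_J)=J$, and so $u^x(x_0)\ge c_J$.

Second, if $u^x(y)>0$ then $\dist(y,z_j)<2j$ for some $j$. Hence $\dist(y,x)<6j$ and $\rho(y)<5J-2j$. Therefore
\begin{equation}\label{cone}
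u^x(y)>0\quad\Longrightarrow\quad\dist(y,x)<3\bigl(5J-\rho(y)\bigr).
\end{equation}

Third, for each $y\notin D^x$ there is $j$ such that $u_j(y)=u^x(y)$ and $u_j$ is subharmonic near $y$. Indeed, let $j$ be the smallest index with $u_j(y)=u^x(y)$. If we had $y\in B_j(z_j)$, then $j\ge7$ and $\dist(y,z_{j-1})\le j+4$. This would give
$$
u_{j-1}(y)\ge c_{j-1}\,\chi_{j-1}(j+4)=c_j\ge u_j(y),
$$
against the choice of $j$. So $y\notin B_j(z_j)$, as required.

\emph{Step 3: the maximum principle.} The set $P$ is finite by compactness, and we may assume it is nonempty. Let $U:=\sum_{x\in P}u^x$. We claim that $U\le1$.

If $y\in D^x$, then $\dist(y,x)\le30$, and so $5J-\rho(y)\le30$. If in addition $u^{x'}(y)>0$ for some $x'\in P$, then \eqref{cone} gives $\dist(x,x')<30+90$, whence $x'=x$. Thus $U=u^x\le1$ on $D^x$.

Suppose that $\max U>1$, and let $y$ be a maximum point. It lies in none of the balls $D^x$. By the third property there is a continuous function $\tilde U\le U$, subharmonic near $y$, with $\tilde U(y)=U(y)$. Then $y$ is a maximum point of $\tilde U$, and by the strong maximum principle $\tilde U$ is constant near $y$. Hence $U=\max U$ near $y$. The set of maximum points is thus open and closed, so it is all of $\M$. This contradicts $U\le1$ on $D^x$ and proves the claim.

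Evaluating at $x_0$ gives $c_J\,\#P\le1$, and the lemma follows from \eqref{cJ}.
\end{proof}

\subsection{Covering at all scales}

A point with $\rho\ge30$ is within distance $5$ of a sphere $\{\rho=5J\}$ with $30\le5J\le\rho$. Taking a maximal set $P$ on each of these spheres, and adding $x_0$, we obtain
\begin{equation}\label{unit}
\Cov\bigl(B_R(x_0),125\bigr)\le1+\sum_{6\le J\le R/5}Ce^{5nJ}\le Ce^{nR}\qquad\text{for all }R>0.
\end{equation}
Recall that $v_1(t)$ is comparable to $t^d$ for $t\le125$ and to $e^{nt}$ for $t\ge125$.

If $s\le R\le125$, the theorem follows from \eqref{gromov}. If $s\le125\le R$, we use \eqref{gromov} to cover each ball in \eqref{unit} by $Cs^{-d}$ balls of radius $s$. If $125\le s\le R$, every point of $B_R(x_0)$ is within distance $s-125$ of $B_{R-s+125}(x_0)$, so \eqref{unit} gives $\Cov(B_R(x_0),s)\le Ce^{n(R-s)}$. This completes the proof of Theorem \ref{thm:cov}.\qed

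\section{Proof of Theorem \ref{thm:main}: from coverings to quantization}\label{sec:weights}

\subsection{Proof of Theorem \ref{thm:gen}}

By the definition of $\NN_w$,
\begin{equation}\label{basic}
\NN_w(\e)\le N\quad\Longrightarrow\quad V_{N,r}(\mu)\le\e^r\int w^r\,d\mu .
\end{equation}

\emph{(c) implies (b).} Let $K$ be the supremum in (c). For $N\ge K$ apply \eqref{basic} with $\e=(K/N)^{1/d}$. Since $\NN_w(1)<\infty$ and $w\ge1$, we have $\rho\le Cw$. So for $N<K$ it suffices to take $\alpha=\{x_0\}$.

\medskip
\emph{(b) implies (a).} This is the truncation argument of \cite[Theorem 6.2]{GL}, also used in \cite{I,AI,A}. Let $Z(\mu)$ denote the right-hand side of \eqref{Z}, and let $\mu_R$ be the restriction of $\mu$ to $B_R(x_0)$. Theorem \ref{thm:I} and monotone convergence give
$$
\liminf_{N\to\infty}N^{r/d}V_{N,r}(\mu)\ge\sup_RZ(\mu_R)=Z(\mu),
$$
and so $Z(\mu)<\infty$ by (b). For $t\in(0,1)$, use $\lfloor(1-t)N\rfloor$ points for $\mu_R$ and $\lfloor tN\rfloor$ points for $\mu-\mu_R$. By \eqref{sub},
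$$
\limsup_{N\to\infty}N^{r/d}V_{N,r}(\mu)\le(1-t)^{-r/d}Z(\mu)+Ct^{-r/d}\int_{\{\rho>R\}}w^r\,d\mu .
$$
We let $R\to\infty$ and then $t\to0$.

\medskip
\emph{(a) implies (c).} Call a set \emph{$\e$-separated} if the balls $B_{\e w(y)}(y)$ centered at its points satisfy $\dist(y,y')>\e(w(y)+w(y'))$ for $y\ne y'$. In particular these balls are disjoint.

For every $\e$ there is an $\e$-separated set with at least $\NN_w(3\e)$ points. To see this, choose inductively $P_0\subset P_1\subset\cdots$, with $P_i$ a maximal $\e$-separated subset of $\{w<2^{i+1}\}$. If $2^i\le w(x)<2^{i+1}$, maximality provides $y\in P_i$ with
$$
\dist(x,y)\le\e\bigl(w(x)+w(y)\bigr)\le3\e w(x).
$$
So $\bigcup_iP_i$ is such a set.

Suppose that (c) fails. Then for each $j\ge1$ there are $\e_j\le1/3$ and an integer $N_j$ such that $N_j^{r/d}\e_j^r\ge4^j$ and $2N_j\le\NN_w(3\e_j)$. Let $Y_j$ be an $\e_j$-separated set with $2N_j$ points, and put
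$$
\mu_j:=\frac1{2N_j}\sum_{y\in Y_j}w(y)^{-r}\delta_y,\qquad\mu:=\sum_{j\ge1}2^{-j}\mu_j .
$$
Then $\int w^r\,d\mu=1$, and $\mu$ is finite because $w\ge1$. A set of $N_j$ points misses at least $N_j$ of the balls $B_{\e_jw(y)}(y)$, $y\in Y_j$. Hence $V_{N_j,r}(\mu_j)\ge\e_j^r/2$, and
$$
N_j^{r/d}\,V_{N_j,r}(\mu)\ge2^{j-1}.
$$
After normalization, $\mu$ is the atomic measure in the statement, and (a) fails.

\medskip
Finally, assume (b), and set $a_R:=\int_{B_R(x_0)}w^{-d}\,d\vol$. Applying (b) and Theorem \ref{thm:I} to the measure with density $w^{-d-r}$ on $B_R(x_0)$, we get $Q_r\,a_R^{(d+r)/d}\le Ca_R$. Thus $a_R$ is bounded, that is, $\int w^{-d}\,d\vol<\infty$.\qed

\subsection{Radial weights}

\begin{lem}\label{lem:radial}
Let $v$ be an increasing homeomorphism of $[0,\infty)$ such that $\Cov(B_R(x_0),s)\le v(R)s^{-d}$ for $0<s\le R$. If $\vp:[0,\infty)\to[1,\infty)$ is nondecreasing and $w=\vp(\rho)$, then
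$$
\NN_w(\e)\le1+4\e^{-d}\int_0^\infty\vp^{-d}\,dv\qquad\text{for all }\e>0 .
$$
\end{lem}

\begin{proof}
For $j\in\mathbb Z$ let $R_j:=v^{-1}(2^j)$, $E_j:=\{R_j\le\rho<R_{j+1}\}$ and $s_j:=\e\vp(R_j)$. Then $s_j\le\e w$ on $E_j$. If $s_j>R_{j+1}$, then $E_j\subset B_{s_j}(x_0)$. Otherwise $E_j$ is covered by at most $2^{j+1}s_j^{-d}$ balls of radius $s_j$. We collect $x_0$ and the centers of all these balls, and observe that
$$
2^{j+1}\vp(R_j)^{-d}\le4\int_{R_{j-1}}^{R_j}\vp^{-d}\,dv .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Since $v_k(s)\ge v_0(s)$, Theorem \ref{thm:cov} allows us to apply Lemma \ref{lem:radial} with $v$ a dimensional multiple of $v_k$. So $w=\vp(\rho)$ satisfies $\NN_w(\e)\le1+K\e^{-d}$ with $K=C_dI_k(\vp)$, and it is admissible by Theorem \ref{thm:gen}. If $\e>(K/N)^{1/d}$, the integer $\NN_w(\e)$ is less than $N+1$. Hence \eqref{basic} gives \eqref{pierce}.

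(ii) On $\M_k$ we have $\int\vp(\rho)^{-d}\,d\vol=I_k(\vp)=\infty$. The claim follows from the last two assertions of Theorem \ref{thm:gen}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:A}}

For integers $0\le i\le j$ let
$$
E_{ij}:=\bigl\{2^i\le1+\rho<2^{i+1},\quad2^j\le1+\rho+f(\rho)<2^{j+1}\bigr\}.
$$
These sets cover $\M$. We claim that
\begin{equation}\label{block}
\Cov(E_{ij},s)\le C\,2^{i+(d-1)j}s^{-d}\qquad\text{for }0<s\le2^{i+1}.
\end{equation}
Write $x\in E_{ij}$ as $\exp_{x_0}(\rho\theta)$ with $\rho=\rho(x)$, and let $t$ be the largest multiple of $s/2$ not exceeding $\rho$. At most $C2^i/s$ values of $t$ occur.

If $f=A_{x_0}$, fix a $2^{-j-2}s$-net of $\Sp^{d-1}$ with at most $C(2^j/s)^{d-1}$ points, and let $\theta'$ be its point closest to $\theta$. Moving first in the angle and then in the radius, as in \cite{I}, we find
$$
\dist\bigl(x,\exp_{x_0}(t\theta')\bigr)\le A_{x_0}(\rho)\,2^{-j-2}s+s/2\le s .
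$$
If $f$ is a covering growth function, then $x$ is within distance $s/2$ of the sphere of radius $t$ around $x_0$. Since $f(t)\le2^{j+1}$, this sphere is covered by $\lceil2^{j+2}/s\rceil^{d-1}$ balls of radius $s/2$. In both cases \eqref{block} follows.

Let $w^r$ be the integrand in \eqref{new}. On $E_{ij}$ we have $w\ge w_{ij}$, where $w_{ij}^d:=2^{(i+(d-1)j)(1+\delta/r)}$. We apply \eqref{block} with $s=\e w_{ij}$ when $s\le2^{i+1}$, and use the point $x_0$ otherwise. This gives
$$
\NN_w(\e)\le1+C\e^{-d}\sum_{0\le i\le j}2^{-(i+(d-1)j)\delta/r}.
$$
The series converges, and Theorem \ref{thm:gen} applies.\qed

\section{Proof of Theorem \ref{thm:explicit}}\label{sec:explicit}

Set $w:=\vp(\rho)$. In both parts \eqref{volcond} is necessary by Theorem \ref{thm:gen}.

To prove (i), let $0<s\le R$ and take a maximal subset of $B_{R-s/2}(x_0)$ with mutual distances greater than $s/2$. The balls of radius $s$ around its points cover $B_R(x_0)$. Those of radius $s/4$ are disjoint and contained in $B_R(x_0)$. Hence $\Cov(B_R(x_0),s)\le Cs^{-d}\vol B_R(x_0)$. We conclude by Lemma \ref{lem:radial}, with $v(R)=C\vol B_R(x_0)$, and Theorem \ref{thm:gen}.

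For (ii) we must control the regions where the volume collapses.

\subsection{Covering collapsed balls}

We use the following result of Cheeger and Colding \cite[Section 1 and Theorem 3.1]{CC}. Let $(\M_i,y_i)$ be complete pointed $d$-manifolds with $\Ric\ge0$ and $\vol B_1(y_i)\to0$. Then a subsequence converges, in the pointed Gromov--Hausdorff sense, to a proper space $(X,y)$ of Hausdorff dimension at most $d-1$. Moreover $X$ carries a Radon measure $m$ of full support such that $t\mapsto t^{-d}m(B_t(z))$ is nonincreasing for every $z\in X$.

\begin{lem}\label{lem:thin}
There are $\eta>0$ and $\tau\in(0,1/2)$, depending only on $d$, such that if $\Ric\ge0$ and $\vol B_t(y)\le\eta t^d$, then $\Cov(B_t(y),\tau t/2)\le\tau^{-d}/2$.
\end{lem}

\begin{proof}
On a manifold with $\Ric\ge0$ and $m=\vol$, or on a limit space as above, define for $R>1$ and $0<t\le1$
$$
F_R(t):=\int_{B_R(y)}\frac{t^d}{m(B_t(z))}\,dm(z).
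$$
The integrand is nondecreasing in $t$, and
\begin{equation}\label{F}
3^{-d}t^d\Cov\bigl(B_{R-1}(y),t\bigr)\le F_R(t)\le t^d\Cov\bigl(B_R(y),t/2\bigr).
\end{equation}
For the upper bound, note that a ball of radius $t/2$ lies in $B_t(z)$ for each of its points $z$, so it contributes at most $t^d$. For the lower bound, take a maximal subset of $B_{R-1}(y)$ with mutual distances greater than $t$. The balls $B_{t/2}(p)$ around its points are disjoint. On each of them $m(B_t(z))\le m(B_{3t/2}(p))\le3^dm(B_{t/2}(p))$.

If the lemma were false, after rescaling there would be $\tau_i\to0$ and $(\M_i,y_i)$ with $\vol B_1(y_i)\to0$ and $\Cov(B_1(y_i),\tau_i/2)>\tau_i^{-d}/2$. By \eqref{F} and the monotonicity of $F_2$, there is $c>0$ with
$$
\Cov\bigl(B_2(y_i),t/2\bigr)\ge ct^{-d}\qquad\text{for }\tau_i/2\le t\le1 .
$$
In a limit space $X$ this gives $\Cov(B_3(y),t/4)\ge ct^{-d}$ for all $t\le1$. By \eqref{F} again, $F_4(t)$ does not tend to $0$ as $t\to0$.

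Since $F_4(1)<\infty$, dominated convergence shows that $\lim_{t\to0}t^{-d}m(B_t(z))$ is finite on a set of positive measure. So for some $L$ the set of points $z$ with $m(B_t(z))\le Lt^d$ for all $t>0$ has positive measure. By the mass distribution principle, $X$ has Hausdorff dimension at least $d$, a contradiction.
\end{proof}

\begin{lem}\label{lem:steiner}
There are $\beta\in(0,1)$ and $C$, depending only on $d$, such that if $\Ric\ge0$ and $0<s\le R$, then
$$
\Cov\bigl(B_R(x),s\bigr)\le Cs^{-d}\vol B_R(x)+C(R/s)^{d-\beta}.
$$
\end{lem}

\begin{proof}
Let $Y:=\{y\in B_R(x):\vol B_s(y)\le\eta s^d\}$. Take a maximal subset of $B_R(x)\setminus Y$ with mutual distances greater than $s$. The balls of radius $s/2$ around its points are disjoint, have volume at least $2^{-d}\eta s^d$, and lie in $B_{2R}(x)$. As $\vol B_{2R}(x)\le2^d\vol B_R(x)$, this accounts for the first term.

If $y\in Y$ and $t\ge s$, then $\vol B_t(y)\le\eta t^d$ by Bishop--Gromov. By Lemma \ref{lem:thin}, the set $Y\cap B_t(y)$ is covered by at most $\tau^{-d}/2$ balls of radius $\tau t$ \emph{centered in $Y$}. We start from $t=2R$ and iterate until the first $i$ with $2R\tau^i<s$. Defining $\beta$ by $\tau^\beta=1/2$, we obtain
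$$
\Cov(Y,s)\le\tau^{-i(d-\beta)}\le\Bigl(\frac{2R}{\tau s}\Bigr)^{d-\beta}.\qedhere
$$
\end{proof}

\subsection{Conclusion of the proof}

Set $a_j:=2^{-j}\vp(2^j)$ for $j\ge0$, and choose points $x_j$ with $\rho(x_j)=2^j$. The balls $B_{2^j/4}(x_j)$ are disjoint. If $a_j\le T$, then $w(x_j)/(4T)\le2^j/4$. Hence $\#\{j:a_j\le T\}\le\NN_w(1/(4T))$, and \eqref{ray} is necessary by Theorem \ref{thm:gen}.

Conversely, assume \eqref{volcond} and \eqref{ray}. Then $\inf_ja_j>0$, so there is $K$ with $\#\{j:a_j\le T\}\le KT^d$ for all $T>0$. Let $\e\le1$. The ball $B_1(x_0)$ is covered by $C\e^{-d}$ balls of radius $\e$. We cover $\{2^j\le\rho<2^{j+1}\}$ by balls of radius $\e\vp(2^j)$. If $\e a_j>2$, the ball centered at $x_0$ is enough. Otherwise we use Lemma \ref{lem:steiner}. Thus
$$
\NN_w(\e)\le C\e^{-d}+C\e^{-d}\sum_{j\ge0}\frac{\vol B_{2^{j+1}}(x_0)}{\vp(2^j)^d}+C\sum_{j:\ \e a_j\le2}(\e a_j)^{\beta-d}.
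$$
Since $\M$ is non-compact, the annulus $\{2^{j-1}\le\rho\le2^j\}$ contains a ball of radius $2^{j-2}$. By Bishop--Gromov its volume is at least $c\vol B_{2^{j+1}}(x_0)$, and on it $w\le\vp(2^j)$. So the first sum is finite by \eqref{volcond}.

In the second sum, for each $i\ge0$ there are at most $K(2^{1-i}/\e)^d$ indices with $2^{-i}<\e a_j\le2^{1-i}$, and each contributes at most $2^{i(d-\beta)}$. This sum is therefore at most $2^dK\e^{-d}\sum_i2^{-i\beta}$. Condition (c) of Theorem \ref{thm:gen} follows.\qed

\section{Proof of Theorem \ref{thm:hyp}}\label{sec:hyp}

Part (i) is Theorem \ref{thm:main} with $\vp(t)=e^{at}$ and $n/d<a<\sigma/r$. From now on $\sigma\le nr/d$. We set
$$
\gamma:=\frac\sigma n,\qquad q:=\frac1{1+\gamma}=\frac n{n+\sigma},\qquad
b_N:=\begin{cases}N^\gamma(\log N)^{-1-\gamma}&\text{if }\gamma=r/d,\\ N^\gamma&\text{if }\gamma<r/d.\end{cases}
$$
Note that $b_{\lfloor tN\rfloor}/b_N\to t^\gamma$ for $t>0$. For a finite measure $\nu$ on $\Hy^d$ let $\Lambda^+(\nu)$ and $\Lambda^-(\nu)$ be the upper and lower limits of $(b_NV_{N,r}(\nu))^q$. These functionals are monotone, $q$-homogeneous and invariant under isometries. By Theorem \ref{thm:I} they vanish on compactly supported measures.

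We work in the half-space $\R^n\times(0,\infty)$ with metric $y^{-2}(|dx|^2+dy^2)$ and $x_0=(0,1)$. For a closed cube $D\subset\R^n$ of side $\ell$ we write $\widehat D:=D\times(0,\ell]$. The plan is that of the Euclidean proof in \cite[Theorem 6.2]{GL}, with the boxes $\widehat D$ in the role of cubes.

\subsection{Localization}

Let $U_i\subset\Hy^d$ be finitely many disjoint sets, and let $\nu\ge\sum_i\nu_i$. Suppose there are nonempty sets $\Gamma_i$, each with at most $K$ points, such that
\begin{equation}\label{wall}
\dist(z,\Gamma_i)\le\dist(z,\Hy^d\setminus U_i)\qquad\text{for $\nu_i$-a.e. }z.
\end{equation}
Then for any set $\alpha$ we have $\dist(z,\alpha)\ge\dist(z,(\alpha\cap U_i)\cup\Gamma_i)$ for $\nu_i$-a.e.\ $z$. Therefore
\begin{equation}\label{lower}
V_{N,r}(\nu)\ge\min\Bigl\{\sum_iV_{N_i+K,r}(\nu_i):\ N_i\ge0,\ \sum_iN_i\le N\Bigr\}.
\end{equation}
We shall combine this with H\"older's inequality in the form
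\begin{equation}\label{holder}
\sum_ia_i^{1+\gamma}t_i^{-\gamma}\ge\Bigl(\sum_ia_i\Bigr)^{1+\gamma}\Bigl(\sum_it_i\Bigr)^{-\gamma}.
\end{equation}

\begin{lem}\label{lem:add}
The functional $\Lambda^+$ is finitely subadditive. If $D_1,\dots,D_L$ are disjoint closed cubes and $\nu_i$ is the restriction of $\nu$ to $\widehat D_i$, then $\Lambda^-(\nu)\ge\sum_i\Lambda^-(\nu_i)$.
\end{lem}

\begin{proof}
Given measures $\nu_i$ and numbers $a_i>\Lambda^+(\nu_i)$, assign $\lfloor t_iN\rfloor$ points to $\nu_i$, with $t_i=a_i/\sum_ja_j$. Then \eqref{sub} gives $\Lambda^+(\sum_i\nu_i)\le\sum_ia_i$. This proves the first assertion.

For the second, let $\ell_i$ be the side of $D_i$. Take $\eta<\min_i\ell_i$ so small that the open $\eta$-neighborhoods $D_i'$ of the cubes are disjoint, and set $U_i:=D_i'\times(0,\infty)$. The distance from $(x,y)$ to the vertical line over $x'$ is $\arsinh(|x-x'|/y)$. So a point $(x,y)\in\widehat D_i$ is at distance at least $\arsinh(\eta/y)$ from the complement of $U_i$.

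Let $\Gamma_i$ be a finite net of the compact set $D_i\times[\eta,\ell_i]$, with hyperbolic mesh $\min\{\log2,\arsinh(\eta/\ell_i)\}$. Then \eqref{wall} is clear for $y\ge\eta$. For $y<\eta$ it follows from $\log(\eta/y)+\log2\le\arsinh(\eta/y)$.

Take a subsequence that realizes $\Lambda^-(\nu)$ and along which the minimizers in \eqref{lower} satisfy $N_i/N\to t_i$. For any $\delta>0$ we eventually have $N_i+K\le\lfloor(t_i+\delta)N\rfloor$. Hence
$$
\Lambda^-(\nu)^{1+\gamma}\ge\sum_i\Lambda^-(\nu_i)^{1+\gamma}(t_i+\delta)^{-\gamma}.
$$
We apply \eqref{holder}, use $\sum_it_i\le1$, and let $\delta\to0$.
\end{proof}

\subsection{The model measure}

Let $m:=y^{\sigma-1}dx\,dy=y^{n+\sigma}\vol$, and let $m_0$ be its restriction to $[0,1]^n\times(0,1]$. Since $\int_0^1|\log y|^ry^{\sigma-1}dy<\infty$, we have $V_{1,r}(m_0)<\infty$. Horizontal translations and dilations are isometries. It follows that the restriction of $m$ to a box $\widehat D$ of side $\ell$ is an isometric copy of $\ell^{n+\sigma}m_0$.

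Similarly, let $W:=[0,1]^n\times(1/2,1]$ and let $\omega$ be the restriction of $m$ to $W$. For $j\ge0$, the \emph{$j$-th layer} $[0,1]^n\times(2^{-j-1},2^{-j}]$ consists of $2^{nj}$ tiles isometric to $W$, and each carries a copy of $2^{-(n+\sigma)j}\omega$. By Theorem \ref{thm:I}, $V_{N,r}(\omega)\le CN^{-r/d}$ for all $N\ge1$.

\begin{lem}\label{lem:model}
We have $\Lambda^+(m_0)=\Lambda^-(m_0)=:\Lambda_0\in(0,\infty)$. If $\gamma=r/d$, then $\Lambda_0=Q_r^q/n$.
\end{lem}

\begin{proof}
\emph{The case $\gamma<r/d$.} Fix $\kappa\in(\sigma d/r,n)$. Let $L,N,N'\ge1$ be integers, and define $J$ by $2^J\le L<2^{J+1}$.

The part of $m_0$ in $\{y\le1/L\}$ consists of $L^n$ copies of $L^{-n-\sigma}m_0$. Giving $N$ points to each, we make an error $L^{-\sigma}V_{N,r}(m_0)$. The rest of $m_0$ lies in the layers $j\le J$, and we give $\lceil N'2^{\kappa(J-j)}\rceil$ points to each tile of the $j$-th layer. Since $\kappa<n$, this uses at most $CN'L^n$ points. Since $\kappa r/d>\sigma$, the corresponding error is at most
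$$
C\sum_{j\le J}2^{-\sigma j}\bigl(N'2^{\kappa(J-j)}\bigr)^{-r/d}\le CL^{-\sigma}(N')^{-r/d}.
$$
Thus, for an integer $C_1$ independent of $L,N,N'$,
$$
V_{L^n(N+C_1N'),r}(m_0)\le L^{-\sigma}\bigl(V_{N,r}(m_0)+C_1(N')^{-r/d}\bigr).
$$
We let $L\to\infty$, using $(L+1)^n/L^n\to1$ and the monotonicity in the number of points. This gives
$$
\Lambda^+(m_0)^{1+\gamma}\le(N+C_1N')^\gamma\bigl(V_{N,r}(m_0)+C_1(N')^{-r/d}\bigr)<\infty .
$$
Now take $N'=\lceil\delta N\rceil$ and let $N\to\infty$ along a sequence realizing $\Lambda^-(m_0)$. As $\gamma<r/d$, the term with $(N')^{-r/d}$ disappears. Letting $\delta\to0$ we get $\Lambda^+(m_0)\le\Lambda^-(m_0)$.

For positivity, fix a ball $B_{2c}(z)$ in the interior of $W$. A set of $2^{nj-1}$ points misses at least half of the copies of this ball in the $j$-th layer. Hence
$$
V_{2^{nj-1},r}(m_0)\ge\tfrac12\,2^{-\sigma j}c^r\,\omega(B_c(z))\qquad\text{for all }j\ge1,
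$$
and so $\Lambda^-(m_0)>0$.

\medskip
\emph{The case $\gamma=r/d$.} Now $q=d/(d+r)$ and $\int_Wy^{(n+\sigma)q}\,d\vol=\log2$. By Theorem \ref{thm:I},
$$
N^\gamma V_{N,r}(\omega)\to Z:=Q_r(\log2)^{1+\gamma}.
$$
For large $N$, let $J$ be the largest integer with $2^{nJ}\le N/(\log N\log\log N)$. Then
$$
J\sim\frac{\log N}{n\log2},\qquad\frac N{J2^{nJ}}\to\infty,\qquad b_N2^{-\sigma J}\to0 .
$$
For the upper bound, give one point to each of the $2^{nJ}$ boxes that make up the part of $m_0$ in $\{y\le2^{-J}\}$. Give $\lfloor(N-2^{nJ})/(J2^{nj})\rfloor$ points to each tile of the layer $j<J$. These numbers tend to infinity uniformly in $j$. Since $n\gamma=\sigma$,
\begin{align*}
V_{N,r}(m_0)&\le2^{-\sigma J}V_{1,r}(m_0)+(Z+o(1))\sum_{j<J}2^{-\sigma j}\Bigl(\frac{J2^{nj}}N\Bigr)^\gamma\\
&=(Z+o(1))\,J^{1+\gamma}N^{-\gamma}.
\end{align*}

For the lower bound, fix $Z'\in(0,Z)$. By Theorem \ref{thm:I} there is a compact set $W'$ in the interior of $W$ such that the restriction $\omega'$ of $\omega$ to $W'$ satisfies $V_{N',r}(\omega')\ge Z'(N')^{-\gamma}$ for all $N'$ at least some $K$. A fine enough finite net of $W'$ satisfies \eqref{wall} for $\omega'$ and the interior of $W$. Increasing $K$, we may assume that it has at most $K$ points.

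We transport these objects to all the tiles of the layers $j<J$, of which there are at most $2^{nJ}$. Then \eqref{lower} and \eqref{holder}, with $a_i=2^{-nj}$ for a tile of the $j$-th layer, give
$$
V_{N,r}(m_0)\ge Z'J^{1+\gamma}\bigl(N+K2^{nJ}\bigr)^{-\gamma}=(Z'+o(1))\,J^{1+\gamma}N^{-\gamma}.
$$
Letting $Z'\to Z$ we conclude that $b_NV_{N,r}(m_0)\to Q_r\,n^{-1-\gamma}$.
\end{proof}

\subsection{Conclusion of the proof}

Since $(n+\sigma)q=n$, Lemma \ref{lem:model} and scaling give
\begin{equation}\label{box}
\Lambda^\pm\bigl(m|_{\widehat D}\bigr)=\Lambda_0|D|\qquad\text{for every closed cube }D\subset\R^n.
\end{equation}
Let $\theta(x)\in\Sp^n$ be the direction at $x_0$ of the boundary point $(x,0)$. This is an inverse stereographic projection, so $d\theta=2^n(1+|x|^2)^{-n}dx$. We also have $2y\cosh\rho=1+|x|^2+y^2$. Hence, as $y\to0$ and locally uniformly in $x$,
$$
\frac{d\mu}{dm}(x,y)\to\Psi(x):=\frac{\psi(\theta(x))}{(1+|x|^2)^{n+\sigma}},\qquad\text{where}\quad\int_{\R^n}\Psi^q\,dx=2^{-n}\int_{\Sp^n}\psi^q\,d\theta .
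$$

Fix $R>1$ and divide $[-R,R]^n$ into equal cubes $D_i$ of small side. On each $\widehat D_i$, the density $d\mu/dm$ is uniformly close to the value of $\Psi$ at the center of $D_i$. We shrink the cubes slightly to make them disjoint, and apply Lemma \ref{lem:add} and \eqref{box}. Undoing the shrinking, refining the subdivision, and letting $R\to\infty$, we obtain
$$
\Lambda^-(\mu)\ge\Lambda_0\int_{\R^n}\Psi^q\,dx .
$$

For the upper bound, $\Hy^d$ is covered by the boxes $\widehat D_i$, a compact set, and the region $\Omega_R:=\{|x|^2+y^2>R^2\}$. The inversion in the unit sphere is an isometry that fixes $x_0$ and maps $\Omega_R$ into the box over $[-1/R,1/R]^n$. Since $h\le Ce^{-(n+\sigma)\rho}$ and $e^{-\rho}\le y$, the image of $\mu$ under this inversion is at most $Cm$. So \eqref{box} gives $\Lambda^+(\mu|_{\Omega_R})\le CR^{-n}$. By subadditivity, after refining the subdivision,
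$$
\Lambda^+(\mu)\le\Lambda_0\int_{[-R,R]^n}\Psi^q\,dx+CR^{-n}.
$$
Letting $R\to\infty$ we arrive at
$$
\lim_{N\to\infty}b_NV_{N,r}(\mu)=\Bigl(2^{-n}\Lambda_0\int_{\Sp^n}\psi^q\,d\theta\Bigr)^{1/q}.
$$
If $\gamma=r/d$ this is (ii), because $\Lambda_0=Q_r^q/n$. If $\gamma<r/d$ it is (iii), with $Q_{r,\sigma}=(2^{-n}\Lambda_0)^{1/q}$.\qed

\end{document}
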